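\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1.}}
\newcommand{\adom}{\mathsf{Adom}}
\newcommand{\alt}{\mathsf{Alt}}
\newcommand{\ac}{\mathsf{AC}^0}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}

\title[Embedded Finite Models over NIP Structures]{Embedded Finite Models over NIP Structures:\\ Every Query Collapses in an Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

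\begin{abstract}
We consider first-order queries that combine an infinite interpreted structure with finite uninterpreted relations. A central aim of embedded finite model theory is to replace quantification over the infinite structure by quantification over the finite data. It is known that this requires the structure to be NIP, and that NIP is not enough. Benedikt and Hrushovski proposed closing the gap by expanding the signature.

We show that a theory is NIP if and only if it has an expansion in which every query of the original signature is equivalent to a first-order query quantifying only over the data. It follows that NIP is also the exact dividing line for data complexity: either every query has constant-depth circuits of polynomial size, or some query computes parity.

Behind these results is a witnessing theorem. Over a countable NIP structure, each query, whatever its quantifier alternation, has witnesses given by one fixed function of boundedly many data elements. The main new tool is a homogeneity theorem for the Skolem hull of a pseudo-finite set, which holds even in the presence of the finite cover property.
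\end{abstract}
\maketitle

\section{Introduction}

Fix an infinite structure, say the real field, and store finitely many of its elements in a database. A first-order query can then quantify in two ways: over the stored elements, or over the whole structure. For example, given a finite set $P$ of points in the plane, we can ask whether every point of the unit circle is within distance one of some member of $P$. The outer quantifier ranges over an infinite set, so the query does not come with any evident way to evaluate it.

In general we have a theory $T$ in a language $L$, and a signature $V$ of relations that are interpreted by finite sets. Queries are first-order formulas in the joint language $L_V$. The theory has \emph{restricted quantifier collapse} (RQC) if each query can be rewritten as a combination of $L$ formulas and $V$ atoms in which all remaining quantifiers range over the data. Collapse is the main route to upper bounds on the expressiveness and the data complexity of queries.

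Collapse holds for o-minimal theories \cite{BL}, for theories without the finite cover property \cite{FZ}, and for theories with the isolation property of \cite{BST}. All of these are NIP, meaning that every definable family of sets has finite VC dimension, and NIP is necessary for collapse \cite{Ben}. Baldwin and Benedikt \cite{BB} proved a partial converse: NIP yields collapse for data that lies inside a suitable indiscernible sequence. This controls the queries that depend only on the isomorphism type of the data. It leaves out the queries that really use the interpreted structure, like the one above. For those the converse is false, already for a single equivalence relation.

\myparagraph{Collapse in an expansion}
Benedikt and Hrushovski \cite{BH} observed that a failure of collapse can sometimes be repaired by adding symbols to $L$, and proved that for atomless Boolean algebras it cannot. They defined \emph{potential} collapse, both for a sentence and for a theory, and asked whether it holds for all NIP theories. We prove:
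\begin{quote}
\emph{A theory is NIP if and only if every sentence over it potentially collapses. One expansion then serves for all formulas, and the collapse is to first-order restricted quantification.}
\end{quote}
There is no restriction on the queries or on the position of the data. The question of \cite{BH} for theories asks for more, namely that the queries mentioning the new symbols collapse too. We do not settle that. Our result shows that no query of the original language can witness a negative answer.

\myparagraph{Witnesses of bounded arity}
The new symbols are Skolem functions. A witness for a query ordinarily depends on the entire database. We show that over a countable NIP structure it can be computed from $k$ elements of the database, where $k$ depends only on the query. Over a dense order one can think of the midpoint of two stored elements.

For a single block of unrestricted existential quantifiers, this follows from Chernikov's recent theorem that VC classes have proper sample compression schemes of bounded size \cite{Che}. In a fixed signature one block would be enough, since it can be eliminated repeatedly; compare \cite{BM}. But here the first elimination introduces new functions, which need not preserve NIP, and so the argument cannot be repeated. Handling quantifier alternation is the main contribution of this paper.

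\myparagraph{Data complexity and VC dimension}
Two consequences make no mention of expansions. First, a theory is NIP exactly when all of its queries have data complexity in non-uniform $\ac$. Second, over an NIP theory the output of a query is a Boolean combination of polynomially many instances of finitely many fixed $L$ formulas. The VC dimension of a query is therefore at most logarithmic in the size of the data.

\myparagraph{Our techniques}
We pass to a pseudo-finite database, as in \cite{BST,FZ}, and close it under all standard functions to obtain its \emph{hull}. We show that tuples with the same $L$-type over the hull satisfy the same queries. Earlier back-and-forth arguments of this kind depend on the relevant types being realized \cite{BB,CZ,FZ}. Over a hull, types can be omitted. We show instead that a type that is realized somewhere is realized in every definable set with which it is consistent. The proof uses a strengthening of the honest definitions of Chernikov and Simon \cite{CS1,CS2}, and borrows their use of the $(p,q)$-theorem.

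\myparagraph{Organization}
Section \ref{sec:def} gives definitions and the facts that we quote. Section \ref{sec:main} states the results and derives the characterization of NIP from the witnessing theorem. Section \ref{sec:hull} develops the hull. Section \ref{sec:hom} proves the homogeneity theorem and completes the proofs. Section \ref{sec:conc} discusses what remains open.

\section{Definitions and prior results}\label{sec:def}

We follow the terminology of \cite{BH}. Throughout, $T$ is a complete $L$-theory with infinite models, and $V$ is a finite relational signature disjoint from $L$. Single letters may denote finite tuples, and we write $c\in B$ when all coordinates of $c$ lie in $B$.

An \emph{embedded finite model} is a pair $(M,I)$, where $M\models T$ and $I$ interprets the symbols of $V$ by finite sets of tuples from $M$. Its \emph{active domain} $\adom(I)$ is the set of elements occurring in these tuples. A \emph{$1$-RQ formula} is built from $L$ formulas and $V$ atoms using Boolean connectives and the quantifiers $\exists x\in\adom$ and $\forall x\in\adom$. Two formulas are \emph{equivalent over $T$} if they agree in all embedded finite models. The theory is \emph{$1$-RQC} if, for all $V$, each $L_V$ formula is equivalent to a $1$-RQ one.

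Once the tuples of $I$ are listed, an $L_V$ formula turns into an $L$ formula with parameters. Hence its truth is unchanged when $M$ is replaced by an elementary extension. Likewise, an equivalence that holds over one model of $T$ holds over all of them.

\begin{definition}[\cite{BH}]
An $L_V$ sentence is \emph{potentially $1$-RQC} if there is a complete theory $T^+\supseteq T$, in a language $L^+\supseteq L$, over which it is equivalent to a $1$-RQ sentence of $L^+_V$.
\end{definition}

\begin{example}[\cite{BH}]\label{ex:fcp}
Take an equivalence relation with one class of each finite size, and let $V=\{P\}$ with $P$ unary. The theory is NIP. The sentence ``$P$ contains a whole class'' is not equivalent to a $1$-RQ sentence, and higher-order quantification over $P$ does not help. But suppose we order each class. Then it is enough to say that $P$ contains the first element of some class and is closed under successor in that class.
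\end{example}

For a finite set $S\subseteq M$, an interpretation $I$ with $\adom(I)\subseteq S$ is described by a bit string, with one bit for each possible fact over $S$.

\begin{definition}
An $L_V$ sentence $\psi$ has \emph{data complexity in $\ac$} if there are $d$ and $k$ such that the following holds. For every $M\models T$ and every finite $S\subseteq M$ with $|S|\geq2$, some Boolean circuit of unbounded fan-in, depth $d$ and size at most $|S|^k$ decides from this bit string whether $(M,I)\models\psi$.
\end{definition}

\subsection{Tools from NIP theory}
The theory $T$ is \emph{NIP} if for each $L$ formula $\phi(x,y)$ the family of sets defined by the instances $\phi(x,b)$ has finite VC dimension. The \emph{trace} of $b$ on a set $U$ is $\{x\in U:\phi(x,b)\}$.

For an ultrafilter $\cU$ we write $\cU y\,\chi(y)$, or ``$\chi$ holds for almost all $y$'', when $\{y:\chi(y)\}\in\cU$. The ultrafilter $\cU^n$ on $n$-tuples is given by the iterated quantifier $\cU y_1\cdots\cU y_n$. For $n=0$ it is the trivial ultrafilter on the empty tuple.

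\begin{fact}\label{fact}
Let $\phi(x,y)$ be a formula, possibly with parameters, in a model of an NIP theory. There are constants $k,c_0,q,N$, independent of the parameters, for which the following hold.
\begin{enumerate}
\item On a set of at most $n$ tuples, where $n\geq2$, there are at most $n^k$ traces.
\item Let $\mu$ be a finitely supported probability measure on $x$-tuples and let $0<\epsilon<1$. There is a nonempty sequence of at most $c_0\epsilon^{-3}$ points of the support such that, for every $b$, the fraction of its terms satisfying $\phi(x,b)$ is within $\epsilon$ of $\mu(\phi(x,b))$.
\item Let $U$ and $O$ be finite nonempty sets of tuples. Suppose that for all $w_1,\dots,w_q\in O$ some $u\in U$ satisfies $\bigwedge_i\phi(u,w_i)$. Then there are $u_1,\dots,u_N\in U$ such that every $w\in O$ satisfies $\bigvee_j\phi(u_j,w)$.
\item For every ultrafilter $\cU$ on a set of $y$-tuples there is $n$ such that
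\[
\cU y_1\cdots\cU y_{2n}\ \neg\exists x\bigwedge_{i\leq n}\big(\phi(x,y_{2i-1})\wedge\neg\phi(x,y_{2i})\big).
\]
\end{enumerate}
\end{fact}

Item (1) is the Sauer--Shelah lemma. Item (2) is a weak form of the Vapnik--Chervonenkis theorem. Item (3) is a case of the $(p,q)$-theorem of Alon--Kleitman and Matou\v{s}ek \cite{Mat}. All three are presented in \cite[Chapter 6]{Sim}. For (4), the limit types along the ultrafilters $\cU^n$ are the types of the initial segments of an indiscernible sequence, and an NIP formula cannot alternate arbitrarily often on such a sequence \cite[Chapter 2]{Sim}. We also use each item with the roles of $x$ and $y$ exchanged.

\section{Collapse in an expansion}\label{sec:main}

We can now state our characterization.

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ is NIP.
\item[(b)] There is a complete $T^+\supseteq T$, in a language $L^+\supseteq L$, such that for every $V$, every $L_V$ formula is equivalent over $T^+$ to a $1$-RQ formula of $L^+_V$.
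\item[(c)] For every $V$, every $L_V$ sentence is potentially $1$-RQC.
\item[(d)] For every $V$, every $L_V$ sentence has data complexity in $\ac$.
\end{enumerate}
\end{theorem}

The expansion comes from the following witnessing theorem.

\begin{theorem}\label{thm:witness}
Let $M$ be a countably infinite NIP structure, and let $0,1$ be distinct elements of $M$. Let $\psi(x,y)$ be an $L_V$ formula, with $x$ a single variable. There are a number $k$ and a function $f:M^k\to M$ such that, for every finite $I$ and every tuple $c$, if $(M,I)\models\exists x\,\psi(x,c)$ then
\[
(M,I)\models\psi(f(u),c)\quad\text{for some }u\in\big(\adom(I)\cup c\cup\{0,1\}\big)^k.
\]
\end{theorem}

The same proof describes the sets that queries define.

\begin{theorem}\label{thm:types}
Let $T$ be NIP and let $\psi(x,y)$ be an $L_V$ formula. There are a finite set $\Delta$ of $L$ formulas and a number $k$ with the following property. For every embedded finite model $(M,I)$ and finite $F\subseteq M$, there is $F'\subseteq M$ with
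\[
|F'|\leq\big(|\adom(I)\cup F|+2\big)^k
\]
such that for each $b\in F$, the set defined by $\psi(x,b)$ in $(M,I)$ is a Boolean combination of instances of $\Delta$ with parameters in $F'$.

Consequently, the VC dimension of $\psi$ in $(M,I)$ is $O(\log(|\adom(I)|+2))$.
\end{theorem}

The logarithm is needed even over pure equality, since $\psi$ could be a binary $V$ atom. Theorems \ref{thm:witness} and \ref{thm:types} are proved in Section \ref{sec:hom}.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:witness}]
(a)$\Rightarrow$(b). Fix an $L_V$ formula $\psi$, written without universal quantifiers. Let $L_0$ be the finite part of $L$ that it uses, and let $M$ be a countable model of the restriction of $T$ to $L_0$. Expand $M$ by constants $0,1$ and by the function from Theorem \ref{thm:witness} for each subformula $\exists x\,\chi$ of $\psi$.

By induction, each subformula is equivalent in this expansion to a $1$-RQ formula. Indeed, let $\chi'$ be a $1$-RQ equivalent of $\chi$. Then $\exists x\,\chi(x,y)$ is equivalent to the finite disjunction of the formulas
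\[
\exists u_1\in\adom\ \cdots\ \exists u_j\in\adom\ \ \chi'\big(f(t_1,\dots,t_k),y\big),
\]
where $0\leq j\leq k$ and each $t_i$ is $0$, $1$, a variable of $y$, or one of $u_1,\dots,u_j$. A $V$ atom $U(t)$ containing terms can be rewritten as $\exists v\in\adom\,(U(v)\wedge v=t)$.

Let $T_\psi$ be the theory of the expansion, using disjoint sets of new symbols for different $\psi$. Each $T_\psi$ agrees with $T$ on their common language. By Robinson's joint consistency theorem and compactness, $T\cup\bigcup_\psi T_\psi$ is consistent. Any completion will do as $T^+$.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(d). Given $M$ and $S$, pass to an elementary extension of $M$ that expands to a model of $T^+$. In the equivalent $1$-RQ sentence, replace each quantifier by a gate with one input for each element of $S$, guarded by a test for membership in the active domain. The $L^+$ subformulas become constants. The resulting circuit has bounded depth and polynomial size.

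(d)$\Rightarrow$(a). This is a variant of the known argument that collapse implies NIP \cite{Ben}. Suppose that $\phi(x,y)$ shatters arbitrarily large sets of $y$-tuples. Let $V$ consist of two relations $E_0,E_1$ on pairs of such tuples. Let $\psi$ say that for some $x$, the truth value of $\phi(x,\cdot)$ is preserved along each $E_0$ edge and reversed along each $E_1$ edge.

For $n\geq3$ take shattered tuples $b_i$, $i\in\mathbb{Z}/n\mathbb{Z}$, and let $S$ be the set of their coordinates. Given bits $w_i$, put $(b_i,b_{i+1})$ into $E_{w_i}$. Then $\psi$ holds exactly when $\sum_iw_i$ is even. Every bit describing $I$ is a constant, a $w_i$, or the negation of a $w_i$, and $|S|=O(n)$. So (d) would give constant-depth polynomial-size circuits for parity, contradicting \cite{Ajt,FSS}.
\end{proof}

\section{The hull of a pseudo-finite set}\label{sec:hull}

From now on $L$ is countable and $M$ is an NIP structure with universe $\nats$. Let $\cN$ be the structure on $\nats$ that names every relation and function; we call these \emph{standard}. Let $\cN^*$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $\cN$, and let $M^*$ be its reduct to $L$.

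A set is \emph{internal} if it is definable with parameters in $\cN^*$, and \emph{hyperfinite} if it is internal and bounded. Hyperfinite sets are coded by elements, and statements about finite sets transfer to them. This applies in particular to Fact \ref{fact}(1)--(3). We reserve the word \emph{definable} for sets defined in $M^*$ by an $L$ formula with parameters. ``Finite'' keeps its ordinary meaning, and our ultrafilters are ordinary ultrafilters on all subsets of a set. Each appeal to saturation involves at most $2^{\aleph_0}$ internal conditions.

\begin{definition}
Fix a hyperfinite set $P$ containing $0$ and $1$. A \emph{level} is a set $f(P^k)$, where $f:\nats^k\to\nats$ is standard. The \emph{hull} $A$ is the union of the levels. A set of tuples is \emph{small} if it is internal and all its members lie in $A$.
\end{definition}

There are at most $2^{\aleph_0}$ levels. Any two are contained in a third, since an extra argument taking the values $0,1$ can select between two functions. By saturation, the members of a small set all lie in one level, so small sets are hyperfinite. The hull is closed under the standard functions, and so it is an elementary substructure of $\cN^*$. In particular, \emph{a nonempty $A$-definable set has a point in $A$}.

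A \emph{small family} is a collection $\{\sigma(M^*,e):e\in E\}$, where $\sigma$ is an $L$ formula and $E$ is small. Given two small families in the same variables, their union is a small family, by the usual coding with $0$ and $1$. So is the collection of pairwise intersections of their members.

We write $x\equiv_Ax'$ if $x$ and $x'$ have the same $L$-type over $A$. The letter $\lambda$ ranges over pairs consisting of a finite set of $L$ formulas and a level. We write $x\equiv_\lambda x'$ if $x$ and $x'$ satisfy the same instances of these formulas with parameters in that level. The relations $\equiv_\lambda$ are internal, they form a directed family, and their intersection is $\equiv_A$.

\subsection{Honest definitions over the hull}
An honest definition in the sense of \cite{CS1,CS2} approximates an externally definable subset of $A$ from inside, and captures any prescribed finite part of it. We need to capture a prescribed \emph{hyperfinite} part, while staying inside the set on all of $A$.

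\begin{proposition}\label{prop:honest}
Let $X$ be definable and let $R\subseteq X$ be small. There is an $A$-definable set $\Theta\supseteq R$ such that every point of $\Theta$ that lies in $A$ belongs to $X$.
\end{proposition}

\begin{proof}
We may assume that $R$ is nonempty. Let $X$ be defined by $\phi(a,y)$, and let $C$ be the set of $y$-tuples from $A$ that are not in $X$. Then $C$ is a directed union of at most $2^{\aleph_0}$ small sets. Call an $A$-definable set \emph{honest} if it is disjoint from $C$.

\begin{claim}\label{clm:ultra}
Let $R_1\subseteq R$ have cardinality at most $2^{\aleph_0}$, and let $\cU$ be an ultrafilter on $R_1$. Then some honest set contains a member of $\cU$.
\end{claim}

Suppose not. We first show that if $\delta(y,w)$ is an $L$ formula with parameters in $A$ and $\cV$ is an ultrafilter on $R^m$, then
\begin{equation}\label{eq:move}
\cU y\,\cV w\ \delta(y,w)\quad\Longrightarrow\quad\text{there is $c\in C$ such that }\cV w\ \delta(c,w).
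\end{equation}
Assume the left side, and let $Y=\{y\in R_1:\cV w\,\delta(y,w)\}$, so that $Y\in\cU$. For finite $F\subseteq Y$ put
\[
O_F=\{w\in R^m:\delta(y,w)\text{ for all }y\in F\}.
\]
This set is small and belongs to $\cV$. Take $q,N$ for $\delta$ from Fact \ref{fact}(3).

If $w_1,\dots,w_q$ lie in every $O_F$, then $\bigwedge_i\delta(y,w_i)$ defines over $A$ a superset of $Y$. That set is not honest, so it meets $C$. By saturation there are a single $F$ and a small $C_0\subseteq C$ such that, for all $w_1,\dots,w_q\in O_F$, some $c\in C_0$ satisfies $\bigwedge_i\delta(c,w_i)$. Fact \ref{fact}(3) now gives $c_1,\dots,c_N\in C_0$ such that the sets $\delta(c_j,\cdot)$ cover $O_F$. One of them contains a member of $\cV$, and this proves (\ref{eq:move}).

Let $\eta(y_1,\dots,y_{2n})$ be the formula in Fact \ref{fact}(4) for $\phi$ and $\cU$, saying that no $x$ alternates on the $y_i$. We choose $c_1,\dots,c_{2n}$ in turn so that
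\[
\cU y_{i+1}\cdots\cU y_{2n}\ \eta(c_1,\dots,c_i,y_{i+1},\dots,y_{2n}).
\]
For odd $i$ we can take $c_i\in R_1$, by the meaning of the quantifier $\cU y_i$. For even $i$ we can take $c_i\in C$, by (\ref{eq:move}) with $\cV=\cU^{2n-i}$. At the end $\eta(c_1,\dots,c_{2n})$ holds. But $\phi(a,c_i)$ is true for odd $i$ and false for even $i$. This contradiction proves Claim \ref{clm:ultra}.

\smallskip
Finite unions of honest sets are honest. So by the claim and compactness of the space of ultrafilters, each such $R_1$ is contained in an honest set. It follows that there are an $L$ formula $\theta(y,z)$ and a level $B$ such that every finite subset of $R$ lies in an honest set $\theta(M^*,e)$ with $e\in B$. For otherwise we could choose a finite counterexample for each pair $(\theta,B)$, and take $R_1$ to be their union.

Take $q,N$ from Fact \ref{fact}(3) for $\theta$, with its variables exchanged. Given a small $C_0\subseteq C$, let $E$ be the small set of all $e\in B$ such that $\theta(M^*,e)$ misses $C_0$. Any $q$ elements of $R$ lie in $\theta(M^*,e)$ for some $e\in E$. Hence there are $e_1,\dots,e_N\in B$ such that $\Theta=\bigcup_j\theta(M^*,e_j)$ contains $R$ and misses $C_0$. The number $N$ does not depend on $C_0$. By saturation we can therefore choose $e_1,\dots,e_N\in B$ so that $\Theta$ contains $R$ and misses all of $C$.
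\end{proof}

We will often use the proposition in the following form.

\begin{corollary}\label{cor:cover}
For every tuple $a$ and every $\lambda$, there are an $L$ formula $\phi(x,z)$ with parameters in $A$ and a small set $R$ such that:
\begin{enumerate}
\item[(i)] $\phi(a,b)$ is false for every $b\in A$;
\item[(ii)] if $x\not\equiv_\lambda a$, then $\phi(x,b)$ holds for some $b\in R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Among the instances that define $\equiv_\lambda$ and their negations, consider those that are false of $a$. They form a small family $\{\phi_0(M^*,b):b\in R\}$. Apply Proposition \ref{prop:honest} to $R$ and the set defined by $\neg\phi_0(a,z)$. Let $\phi(x,z)$ be $\phi_0(x,z)\wedge z\in\Theta$.
\end{proof}

\subsection{Realizing types in the hull}
The next proposition is a consequence of proper sample compression \cite{Che}. We include a short derivation from Corollary \ref{cor:cover} to keep the paper self-contained. It combines minimax with VC sampling, as in \cite{MY}.

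\begin{proposition}\label{prop:realize}
For every tuple $a$ and every $\lambda$, there is $a'\in A$ with $a'\equiv_\lambda a$.
\end{proposition}

Call an element $n$ of $\cN^*$ \emph{short} if $[0,n]\subseteq A$. The short numbers form an initial segment that includes $\nats$ and is closed under multiplication. A hyperfinite set whose code is in $A$ and whose cardinality is short is small, because its $j$th element is a standard function of the code and $j$.

\begin{lemma}\label{lem:disperse}
Let $n\in A$ be positive, and let $S\subseteq[0,n)$ be small. If $|S|^k\geq n$ for some $k\in\nats$, then $n$ is short.
\end{lemma}

\begin{proof}
First let $n$ be standard, and choose $g_n:[0,n)^{3k}\to[0,n)$ at random. If $|S|^k\geq n$, the probability that $g_n$ misses a given value on $S^{3k}$ is at most $(1-1/n)^{n^3}\leq e^{-n^2}$. Since $n2^ne^{-n^2}<1$, we can fix $g_n$ that maps $S^{3k}$ onto $[0,n)$ for every such $S$. The map $(n,u)\mapsto g_n(u)$ is a standard function, and the lemma follows by transfer.
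\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:realize}]
Suppose that there is no such $a'$, and take $\phi$ and $R$ from Corollary \ref{cor:cover}. Choose $s\in A$ with $R\subseteq Z:=[0,s]^{|z|}$. Then choose $t\in A$ such that every $\phi$-type over $Z$ that is realized in $M^*$ is realized in $X:=[0,t]^{|x|}$.

Say that $Z'\subseteq Z$ \emph{covers} $X'\subseteq X$ if each $x\in X'$ satisfies $\phi(x,b)$ for some $b\in Z'$. By (i), no small subset of $Z$ covers $X$. By (ii) and our assumption, $R$ covers every small subset of $X$.

There is $d\in\nats$ such that for each $n\geq2$ in $\cN^*$, one of the following holds:
\begin{itemize}
\item $X$ is covered by a hyperfinite set of at most $n^d$ elements of $Z$;
\item some hyperfinite subset of $X$ of size at most $n^d$ cannot be covered by $n$ elements of $Z$.
\end{itemize}
To see this, apply the minimax theorem. Either some probability measure on $Z$ covers each $x\in X$ with probability at least $1/(2n)$, or some probability measure on $X$ gives each instance $\phi(x,b)$, $b\in Z$, measure at most $1/(2n)$. Fact \ref{fact}(2) with $\epsilon=1/(4n)$ turns these into the two alternatives.

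When the second alternative holds, let $X_n$ be the subset with the least code. If $n$ is short, the first alternative would give a small cover of $X$. So in that case $X_n$ exists. It is small, and hence it is covered by $R$.

Let $m$ be the largest number such that $X_n$ exists and is covered by $R$ for all $n$ with $2\leq n\leq m$. There is such a number, since this condition is internal and forces $m<|R|$. By the previous paragraph $m$ is at least as large as every short number, so it is not short. We finish by showing that it is short.

For $2\leq i\leq m$ put $U_i=X_2\cup\dots\cup X_i$. By Fact \ref{fact}(1) there is $k\in\nats$ such that $Z$ has at most $i^k$ traces on $U_i$, for all such $i$. The set $R$ has more than $m$ traces on $U_m$, because it covers $X_m$ and no $m$ elements do.

Let $i\geq2$ be least such that $R$ has as many traces on $U_i$ as on $U_m$. If $i>2$, then two elements of $R$ have the same trace on $U_{i-1}$ and different traces on $U_i$. These two elements determine $i$ in $\cN^*$, over $A$. So in any case $i\in A$.

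Number the traces on $U_i$ by elements of $[0,i^k)$, using a function coded in $A$. The numbers of the traces of $R$ form a small set $S$ with $|S|>m\geq i$. By Lemma \ref{lem:disperse}, $i^k$ is short. Since $m<|S|\leq i^k$, so is $m$.
\end{proof}

\section{Homogeneity over the hull}\label{sec:hom}

The hull is too large for saturation to realize all types over it. In Example \ref{ex:fcp}, suppose that $P$ contains a class of nonstandard size. Then the type of a new element of that class is consistent, but is omitted in $M^*$. Our main technical result says that if a type over the hull is realized at all, then it is realized wherever one would expect.

\begin{theorem}\label{thm:hom}
Let $a$ be a tuple from $M^*$. Let $D_0$ be a definable set that meets every $A$-definable set containing $a$. Then $D_0$ contains a tuple $a'$ with $a'\equiv_Aa$.
\end{theorem}

If the theorem fails, then $D_0$ is covered by a small family of sets that avoid $a$. We use this cover to find a single formula whose instances split subsets of $D_0$ indefinitely, contradicting NIP.

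\begin{proof}
Let $p$ be the collection of $A$-definable sets containing $a$. Call a definable set \emph{large} if it meets every member of $p$. Thus $D_0$ is large.

Suppose that the conclusion fails. By saturation there is $\lambda$ such that no $x\in D_0$ satisfies $x\equiv_\lambda a$. Take $\phi$ and $R$ from Corollary \ref{cor:cover}. Write $Z_x=\{b:\phi(x,b)\}$, and for a definable set $D$ write $Z[D]=\bigcup_{x\in D}Z_x$, which is again definable. Then
\begin{equation}\label{eq:setup}
Z_a\text{ has no point in }A,\qquad\text{and}\qquad Z_x\cap R\neq\emptyset\text{ for all }x\in D_0.
\end{equation}

By Proposition \ref{prop:realize}, the sets $\{c\in A:c\equiv_{\lambda'}a\}$, as $\lambda'$ varies, have the finite intersection property. Fix an ultrafilter $\cU$ on the $x$-tuples from $A$ that contains all of them. It has the following property.
\begin{quote}
$(*)$ For each small family, almost all $c$ belong to exactly the same members of the family as $a$ does.
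\end{quote}

\myparagraph{Step 1: choosing an extremal large set}
For large $D\subseteq D_0$, let $\cF_D$ consist of the $A$-definable sets $S$ such that
\[
S\supseteq R\cap Z[D\cap W]\quad\text{for some }W\in p.
\]
The collection $\cF_D$ is closed under finite intersections, and its members are nonempty by (\ref{eq:setup}). If $D'\subseteq D$ is large, then $\cF_D\subseteq\cF_{D'}$.

For $\vec c=(c_1,\dots,c_{2k})$ put
\[
\alt_k(\vec c)=\bigcap_{i\leq k}\big(Z_{c_{2i-1}}\setminus Z_{c_{2i}}\big),
\]
where $\alt_0$ is the set of all $z$-tuples. Say that $k$ is \emph{good for $D$} if, for every small family $\cS\subseteq\cF_D$, for $\cU^{2k}$-almost all $\vec c$, the set $\alt_k(\vec c)$ meets every member of $\cS$.

The number $0$ is good for every large $D\subseteq D_0$. By Fact \ref{fact}(4), for all sufficiently large $k$ the set $\alt_k(\vec c)$ is almost always empty, and then $k$ is not good. So there is a largest number $k(D)$ that is good for $D$. If $D'\subseteq D$ is large, then $k(D')\leq k(D)$.

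Choose a large $D\subseteq D_0$ for which $k=k(D)$ is least. Then
\begin{equation}\label{eq:good}
k\text{ is good for every large }D'\subseteq D,\qquad\text{while $k+1$ is not good for $D$.}
\end{equation}

\myparagraph{Step 2: producing sets that avoid $Z_a$}
By the second half of (\ref{eq:good}), there is a small family $\cS_0\subseteq\cF_D$ such that
\[
\cU^{2k}\vec c\ \ \cU c'\ \ \cU c''\ \ \exists S\in\cS_0\qquad\alt_k(\vec c)\cap S\cap Z_{c'}\subseteq Z_{c''}.
\]
Fix $\vec c$ and $c'$ for which the rest of this statement holds. As $S$ ranges over $\cS_0$, the sets
\[
\{x:\alt_k(\vec c)\cap S\cap Z_{c'}\subseteq Z_x\}
\]
form a small family. By $(*)$, one of them contains $a$. For that $S$, the $A$-definable set $\alt_k(\vec c)\cap S\cap Z_{c'}$ is contained in $Z_a$. It therefore has no point in $A$, and so it is empty. We have shown that
\[
\cU^{2k}\vec c\ \ \cU c'\ \ \exists S\in\cS_0\qquad\alt_k(\vec c)\cap S\cap Z_{c'}=\emptyset.
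\]
Now apply $(*)$ again, to the small family of sets $\{x:\alt_k(\vec c)\cap S\cap Z_x=\emptyset\}$. For almost all $\vec c$ we obtain $S(\vec c)\in\cS_0$ such that
\[
G(\vec c):=\alt_k(\vec c)\cap S(\vec c)\quad\text{is disjoint from }Z_a.
\]
For these $\vec c$, put
\[
H(\vec c)=\{x:Z_x\cap G(\vec c)\neq\emptyset\}.
\]
Each $H(\vec c)$ is $A$-definable and does not contain $a$. Since $\cS_0$ is a small family, all the sets $H(\vec c)$ are instances of a single $L$ formula $\nu(x,g)$.

\myparagraph{Step 3: splitting large sets}

\begin{claim}\label{clm:split}
Let $D'\subseteq D$ be large, and let $\cW\subseteq p$ be a small family. For almost all $\vec c$, both $D'\cap H(\vec c)$ and $D'\setminus H(\vec c)$ meet every member of $\cW$.
\end{claim}

If $W\in\cW$, then $W\setminus H(\vec c)$ belongs to $p$, so it meets $D'$. This handles $D'\setminus H(\vec c)$.

For the other set, write $\cW=\{W_e:e\in E\}$, where $E$ is small and the sets $W_e$ are the instances of one $L$ formula. Apply Proposition \ref{prop:honest} to the definable set
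\[
X=\{(b,e):b\in Z[D'\cap W_e]\}
\]
and its small subset $X\cap(R\times E)$. Let $\Theta$ be the result, and let $\Theta_e=\{b:(b,e)\in\Theta\}$. For each $e\in E$ we have $\Theta_e\in\cF_{D'}$, and every point of $\Theta_e$ that lies in $A$ belongs to $Z[D'\cap W_e]$.

The sets $\Theta_e\cap S$, for $e\in E$ and $S\in\cS_0$, form a small family contained in $\cF_{D'}$. By (\ref{eq:good}), for almost all $\vec c$ the set $\alt_k(\vec c)$ meets all of them. In particular $G(\vec c)\cap\Theta_e$ is nonempty for every $e\in E$. This set is $A$-definable, so it has a point $b\in A$. Then $b\in Z_x$ for some $x\in D'\cap W_e$, and this $x$ lies in $H(\vec c)$. Claim \ref{clm:split} is proved.

\myparagraph{Step 4: the independence property}
Let $D_1,\dots,D_r$ be finitely many large subsets of $D$. For each small family $\cW\subseteq p$, Claim \ref{clm:split} gives one parameter $g$ such that all $2r$ sets
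\[
D_i\cap\nu(M^*,g),\qquad D_i\setminus\nu(M^*,g)
\]
meet every member of $\cW$. This is an internal condition on $g$. Moreover $p$ is a directed union of at most $2^{\aleph_0}$ small families, one for each choice of a level and a finite set of formulas. By saturation there is $g$ in $M^*$ for which all $2r$ sets are large.

Starting from $D$ and repeating, we obtain $g_1,g_2,\dots$ such that, for every $n$, all $2^n$ patterns of truth values of $\nu(x,g_1),\dots,\nu(x,g_n)$ occur in $D$. This contradicts NIP.
\end{proof}

\subsection{From homogeneity to collapse}

\begin{corollary}\label{cor:bf}
Let $I$ interpret $V$ by sets of tuples from $A$. If $c\equiv_Ac'$, then $c$ and $c'$ satisfy in $(M^*,I)$ the same $L_V$ formulas with parameters in $A$.
\end{corollary}

\begin{proof}
The relation $\equiv_A$ preserves atomic formulas. For $V$ atoms, this is because the $L$-type over $A$ records which terms are equal to which elements of $A$. It remains to check the back-and-forth property.

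Let $c\equiv_Ac'$ and $d\in M^*$. If $W$ is $A$-definable and contains $(c,d)$, then $c$ belongs to the projection of $W$, and hence so does $c'$. Thus $D_0=\{c'\}\times M^*$ meets $W$. By Theorem \ref{thm:hom} there is $d'$ with $(c',d')\equiv_A(c,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witness}]
We may restrict $L$ to the symbols of $\psi$, and identify the universe with $\nats$ so that $0,1$ have their usual meaning. Suppose that each standard function $f$ has a counterexample $(I,c)$. Finitely many functions can be merged into one using $0$ and $1$, so any finitely many have a common counterexample. By saturation there are a hyperfinite $I$ and a tuple $c$ that form a counterexample for all standard functions at once.

Let $A$ be the hull of $P=\adom(I)\cup c\cup\{0,1\}$. The internal set defined by $\psi(x,c)$ in $(M^*,I)$ contains some $a$, but has no point in $A$. By Corollary \ref{cor:bf} it contains the whole $\equiv_A$-class of $a$. By saturation it contains the $\equiv_\lambda$-class of $a$ for some $\lambda$. That class meets $A$ by Proposition \ref{prop:realize}, a contradiction.
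\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Restrict $L$ to the symbols of $\psi$. For fixed $\Delta$ and $k$, and fixed sizes of $I$ and $F$, the conclusion is expressed by an $L$ sentence. So it is enough to work in one model $M$, with universe $\nats$.

Write $P=\adom(I)\cup F\cup\{0,1\}$. We claim that there are $\Delta$ and a standard $f$ such that $F'=f(P^k)$ works for all $I$ and $F$, where $k$ is the arity of $f$. If not, saturation gives hyperfinite $I$ and $F$, a tuple $b\in F$, and tuples $x,x'$ that disagree on $\psi(\cdot,b)$ but satisfy $x\equiv_\lambda x'$ for every $\lambda$. This contradicts Corollary \ref{cor:bf}.

Finally, suppose that $d$ tuples $b$ are shattered, and let $F$ be the set of their coordinates. Applying Fact \ref{fact}(1) to $\Delta$ and $F'$ gives
\[
2^d\leq\big(|\adom(I)|+d|y|+2\big)^{k'},
\]
where $k'$ depends only on $\psi$ and $T$. The bound on $d$ follows.
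\end{proof}

\section{Discussion and open issues}\label{sec:conc}

NIP was known to control queries on indiscernible data. We have shown that it controls all queries on all finite data. Failures of collapse like Example \ref{ex:fcp} are thus always due to missing functions of bounded arity, and never to hidden computational power. In the presence of the independence property, no choice of functions helps.

The main question left open is the one posed in \cite{BH} for theories: does every NIP theory have an expansion that is itself $1$-RQC, or that at least has collapse to higher-order restricted quantification? We have no control over the theory of the functions in Theorem \ref{thm:witness}. If they could always be chosen so as to preserve NIP, then iterating the construction would give a $1$-RQC expansion. In the other direction, any $1$-RQC expansion must be NIP.

Our proof gives no explicit bound on the arity in Theorem \ref{thm:witness}, and it uses NIP for many formulas other than those appearing in the query. It would be interesting to bound the arity in terms of the VC dimensions of an explicit finite list of formulas. We also do not know whether, for a decidable NIP theory with a computable model, the witnessing functions can be taken to be computable.

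\end{document}
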